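# Sensitivity of uniform mixing times: Cayley graphs and the sharp dependence on the perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon showed that stretching some edges of a bounded degree graph on $N$ vertices by a factor of 2 can increase the uniform mixing time by the optimal factor $\log\log N$. He asked whether transitive graphs are robust. We show that the optimal factor is attained by Cayley graphs of bounded degree. We also show that, over all graphs on at most $N$ vertices, the largest effect of edge weights in $[1,1+\varepsilon]$ is a factor of order $1+\log\log N/\log(2/\varepsilon)$. For total variation mixing, the threshold for sensitivity is $\varepsilon\asymp(\log N)^{-1/2}$, and it too is attained by Cayley graphs of bounded degree.

## 1. Introduction

A network $(G,w)$ is a finite connected graph with at least two vertices and positive edge weights. Put
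$$w(x)=\sum_y w(x,y),\qquad \Delta f(x)=\sum_y w(x,y)(f(y)-f(x)),\qquad Lf(x)=\frac{\Delta f(x)}{w(x)}.$$
The lazy random walk has transition matrix $P=I+L/2$ and stationary law $\pi(x)\propto w(x)$. Let $\pi_*=\min_x\pi(x)$ and $p_t(x,y)=P^t(x,y)/\pi(y)$. As in [H], set
$$\tau_q(G,w)=\min\{t:\ \max_x\|p_t(x,\cdot)-1\|_{L^q(\pi)}\le 1/2\}.$$
Thus $\tau_1$ is the total variation mixing time, $\tau_\infty$ is the uniform mixing time, and $\tau_1\le\tau_\infty$. We omit $w$ when all weights are 1. A *2-stretch* of $G$ replaces some edges by paths of length two. The letters $c,C$ denote positive absolute constants.

### Previous results

- Hermon [H] constructed bounded degree graphs $G=(V,E)$ with 2-stretches $G'$ such that $\tau_1(G')\ge c\,\tau_\infty(G)\log\log|V|$. This order is optimal [DS, K]. The graphs are far from transitive, and [H, Question 1.7] asks whether $\tau_\infty$ is robust under bounded perturbations of transitive graphs.
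- For $\tau_1$, Ding and Peres [DP] gave the first sensitive examples. Hermon and Peres [HP1] obtained the optimal factor $\log|V|$, and showed that weights $1+o(1)$ can change the order of $\tau_1$. They asked whether transitive graphs of constant degree are robust [HP1, §1.4]. In a remark after their Theorem 3, they also asked whether a perturbation of size $o(\tau_1^{-\alpha})$ with $\alpha>1/2$ can change the order of $\tau_1$.
- Hermon and Kozma [HK] constructed quasi-isometric pairs of Cayley graphs whose values of $\tau_1$ differ by a factor of at least $c\log\log\log|V|$. These graphs have unbounded degree, and $\tau_\infty$ does not change order in their examples.

### New results

The first theorem strengthens the main theorem of [H].

**Theorem 1.** *There are 78-regular Cayley graphs $G=(V,E)$, with $|V|$ arbitrarily large, that have 2-stretches $G'$ satisfying*
$$\tau_1(G')\ge c\,\tau_\infty(G)\log\log|V|.$$
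*Moreover, for every $\varepsilon\in(0,1]$ there are weights $w:E\to\{1,1+\varepsilon\}$ with*
$$\tau_1(G,w)\ge c\,\varepsilon\,\tau_\infty(G)\log\log|V|.$$

This answers the robustness questions of [H] and [HP1] negatively, with the optimal factor for $\tau_\infty$. The spectral profile upper bound on $\tau_\infty$ changes by only a constant factor under bounded perturbations, so it overestimates $\tau_\infty(G)$ by a factor of order $\log\log|V|$. Kozma [K, §1.1] asked whether this can happen for transitive graphs.

The second theorem determines the dependence on the size of the perturbation. The earlier optimal bounds concern $\varepsilon\asymp1$.

**Theorem 2.** *Let $\varepsilon\in(0,1]$.*

*(a) For every network $(G,w)$ and all weights $w'$ with $w\le w'\le(1+\varepsilon)w$,*
$$\tau_\infty(G,w')\le C\Big(1+\frac{\log\log(e/\pi_*)}{\log(2/\varepsilon)}\Big)\tau_\infty(G,w).$$

*(b) For every $N\ge3$ there is a graph $G$ with at most $N$ vertices and maximum degree at most 11, and there are weights $w'\in\{1,1+\varepsilon\}$, such that*
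$$\tau_1(G,w')\ge c\Big(1+\frac{\log\log N}{\log(2/\varepsilon)}\Big)\tau_\infty(G).$$

An unweighted simple graph has $\pi_*\ge N^{-2}$, so the two bounds match for all $N$ and $\varepsilon$.

**Theorem 3.** *(a) Under the assumptions of Theorem 2(a),*
$$\tau_1(G,w')\le C\big(1+\varepsilon^2\log(1/\pi_*)\big)\,\tau_1(G,w).$$

*(b) There are arbitrarily large 26-regular Cayley graphs $G=(V,E)$ such that, for every $\varepsilon\in(0,1]$, some weights $w:E\to\{1,1+\varepsilon\}$ satisfy*
$$\tau_1(G,w)\ge c\,\varepsilon\sqrt{\log|V|}\;\tau_1(G).$$

So the threshold for sensitivity of $\tau_1$ is $\varepsilon\asymp(\log|V|)^{-1/2}$. In bounded degree, counting vertices in balls gives $\log(1/\pi_*)=O(\tau_1)$. Part (a) therefore rules out every exponent $\alpha>1/2$ in the second question of [HP1].

Our perturbed networks are not transitive. In Theorem 1 this is unavoidable, because $\tau_\infty$ is robust under perturbations that preserve transitivity [H, §1.2]. We do not settle whether $\tau_1$ can be sensitive when both graphs are transitive of bounded degree. Nor do we claim that the dependence on $\varepsilon$ in Theorem 1 is optimal among Cayley graphs.

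## 2. Preliminaries

Let $0=\lambda_1<\lambda_2\le\dots\le2$ be the eigenvalues of $-L$, with $L^2(\pi)$-orthonormal eigenfunctions $\phi_i$. Let $h_t(x,y)=e^{tL}(x,y)/\pi(y)$. The spectral theorem and Cauchy–Schwarz give
$$\max_{x,y}|p_t(x,y)-1|=\max_x\sum_{i\ge2}\phi_i(x)^2(1-\lambda_i/2)^t,$$
and the same formula for $h_t$ with $e^{-\lambda_it}$ in place of $(1-\lambda_i/2)^t$. In particular,
$$\max|p_{2t}-1|\le\max|h_t-1|,\qquad \max|p_{t+s}-1|\le e^{-\lambda_2s/2}\max_xp_t(x,x). \tag{1}$$
Also $p_{2t}(x,x)=\|p_t(x,\cdot)\|_2^2$, and likewise for $h_t$. We shall use
$$1/\lambda_2\le\tau_1,\qquad h_{2\tau_\infty}\le2. \tag{2}$$

The first inequality in (2) follows from $(1-\lambda_2/2)^{\tau_1}\le1/2$. For the second, put $\tau=\tau_\infty\ge1$. Eigenvalues $\lambda_i\le1$ contribute at most $1/2$ to $h_{2\tau}(x,x)-1$, since $e^{-2\lambda_i}\le1-\lambda_i/2$. The others contribute at most $e^{-2\tau}/\pi(x)\le1/2$, since $2^{-\tau}\le P^\tau(x,x)\le\frac32\pi(x)$.

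All our lower bounds use the following test.

**Lemma 4.** *If $PF-F\ge-1$ everywhere, then $\max F-\pi(F)\le8\tau_1$.*

*Proof.* Put $\tau=\tau_1$. By reversibility and Cauchy–Schwarz,
$$p_{2\tau}(x,y)\ge\Big(\sum_z\min\{P^\tau(x,z),P^\tau(y,z)\}\Big)^2\ge\frac14.$$
Start the walk at a maximizer of $F$. Then $2\tau\ge\mathbb E[\max F-F(X_{2\tau})]\ge\frac14(\max F-\pi(F))$. ∎

## 3. Cayley graphs

### 3.1 A lamplighter graph with lamps on edges

Let $B$ be a connected $d$-regular Cayley graph of a group $Q$, with $n$ vertices and $m=dn/2$ edges. Let $H$ be a connected *bipartite* $k$-regular Cayley graph of a group $\Gamma$.

The vertices of $G=G(B,H)$ are pairs $(x,\sigma)$, with cursor position $x\in Q$ and lamp configuration $\sigma\in\Gamma^{E(B)}$. Write $\sigma^{e,v}$ for $\sigma$ with its $e$-coordinate replaced by $v$. For each edge $e=\{x,y\}$ of $B$, join $(x,\sigma)$ to:

- $(y,\sigma)$, by a *walk edge*;
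- $(x,\sigma^{e,v})$ for each neighbour $v$ of $\sigma_e$ in $H$, by a *switch edge*;
- $(y,\sigma^{e,v})$ for each neighbour $v$ of $\sigma_e$ in $H$, by a *diagonal edge*.

The graph $G$ is simple, connected and $d(2k+1)$-regular. The group $\Gamma^{E(B)}\rtimes Q$ acts on it by the automorphisms
$$(g,q)\cdot(x,\sigma)=\big(qx,(g_e\sigma_{q^{-1}e})_e\big).$$
The action is simply transitive, so $G$ is a Cayley graph.

The upper bound on its mixing time is in the spirit of known estimates for lamplighter walks, such as [PR].

**Proposition 5.** *If $-\Delta_B$ and $-\Delta_H$ have spectral gap at least $\gamma$, then $\tau_\infty(G)\le C_{d,k,\gamma}\,n\log(n|\Gamma|)$.*

*Proof.* Use counting measure throughout. Let $-A$ be the Laplacian of $G$ with the diagonal edges removed. Then $-\Delta_G\ge A$ as quadratic forms.

Decompose $\ell^2(\Gamma^{E(B)})=\bigoplus_{S\subseteq E(B)}W_S$. Here $W_S$ is the tensor product of the mean-zero functions in the coordinates of $S$ and the constants in the other coordinates. The space $\ell^2(Q)\otimes W_S$ is $A$-invariant and has dimension at most $n|\Gamma|^{|S|}$.

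Let $U$ be the set of endpoints of edges in $S$, so that $|U|/n\ge|S|/m$. Write $f:Q\to W_S$ as $\bar f+f_0$, where $\bar f\in W_S$ is its average over $Q$. The two spectral gaps give
$$\langle f,Af\rangle\ge\gamma\Big(\|f_0\|^2+\sum_{x\in U}\|f(x)\|^2\Big).$$
On the other hand,
$$\frac{|U|}{n}\|f\|^2\le|U|\,\|\bar f\|^2+\|f_0\|^2\le2\sum_{x\in U}\|f(x)\|^2+3\|f_0\|^2.$$
Hence $A\ge\gamma|S|/(3m)$ on $\ell^2(Q)\otimes W_S$. For $S=\emptyset$, the operator $A$ acts as $-\Delta_B$. The min–max principle now gives
$$\operatorname{tr}e^{s\Delta_G}-1\le ne^{-\gamma s}+n\Big[\big(1+|\Gamma|e^{-\gamma s/(3m)}\big)^m-1\Big].$$
For $s\ge(3m/\gamma)\log(8nm|\Gamma|)$, the right side is at most $1/2$. By transitivity, $h_t(z,z)=\operatorname{tr}e^{tL}$ for every vertex $z$. Since $L=\Delta_G/(d(2k+1))$, the claim follows from (1). ∎

### 3.2 The perturbation

The perturbation correlates the direction of the cursor with the motion of the lamps. Informally, a lamp moving away from its initial state pushes the cursor away from a fixed vertex $o$, which delays the randomization of the lamps nearer to $o$.

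Fix $o\in Q$. Let $\varphi:Q\to\mathbb R$ solve
$$\Delta_B\varphi=n\mathbf 1_{\{o\}}-1.$$
A solution exists because the right side sums to zero. For adjacent $x,y$, choose signs $\theta(x,y)=-\theta(y,x)\in\{\pm1\}$ with
$$\theta(x,y)(\varphi(y)-\varphi(x))=|\varphi(y)-\varphi(x)|.$$

For $v\in\Gamma$, let $|v|$ be its distance from the identity in $H$. Consider a diagonal edge from $(x,\sigma)$ to $(y,\sigma^{e,v})$, and put $\xi=|v|-|\sigma_e|$. Since $H$ is bipartite, $\xi=\pm1$. Call the edge *positive* or *negative* according to the sign of $\theta(x,y)\xi$. This does not depend on the direction in which the edge is traversed.

Let $w_\varepsilon$ equal $1+\varepsilon$ on positive diagonal edges and 1 on all other edges. Let $G'$ be the 2-stretch of $G$ that subdivides the negative diagonal edges.

**Proposition 6.** *For $\varepsilon\in(0,1]$,*
$$\tau_1(G,w_\varepsilon)\ge\frac{\varepsilon\,n\operatorname{diam}B\operatorname{diam}H}{320},\qquad \tau_1(G')\ge\frac{n\operatorname{diam}B\operatorname{diam}H}{448}.$$

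*Proof.* Give walk and switch edges weight 1, and give diagonal edges weight $a+b\,\theta(x,y)\xi$. We use two choices of $(a,b)$:

- $(1+\varepsilon/2,\ \varepsilon/2)$, which gives $w_\varepsilon$;
- $(3/4,\ 1/4)$, which gives negative edges weight $1/2$ and all others weight 1.

Let $\Delta_{a,b}$ be the corresponding Laplacian. For $e=\{x,y\}$ put $\alpha_e=\frac{b}{1+a}|\varphi(y)-\varphi(x)|$, and define
$$F(x,\sigma)=\varphi(x)-\sum_e\alpha_e|\sigma_e|.$$

*The Laplacian of $F$.* Fix $(x,\sigma)$ and $e=\{x,y\}$. Write $g=\varphi(y)-\varphi(x)$ and $\theta=\theta(x,y)$. The walk edge contributes $g$ to $\Delta_{a,b}F(x,\sigma)$. For each neighbour $v$ of $\sigma_e$, the switch edge and the diagonal edge together contribute
$$\begin{aligned}-\alpha_e\xi+(a+b\theta\xi)(g-\alpha_e\xi)&=ag-b\theta\alpha_e+\xi\big(b|g|-(1+a)\alpha_e\big)\\&=\Big(a-\frac{b^2}{1+a}\Big)g.\end{aligned}$$
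The dependence on the lamps has cancelled. Summing over $v$ and $e$ gives
$$\Delta_{a,b}F(x,\sigma)=\kappa\,\Delta_B\varphi(x)\ge-\kappa,\qquad \kappa=1+k\Big(a-\frac{b^2}{1+a}\Big)\in(0,2k+1].$$

In $(G,w_\varepsilon)$ every vertex has weight at least $2k+1$, so $PF-F\ge-1$.

For $G'$, use the second choice of $(a,b)$ and extend $F$ to each new midpoint by averaging its two neighbours. The Laplacian of the extension vanishes at the midpoints and equals $\Delta_{a,b}F$ at the original vertices. So $PF-F\ge-1$ here too.

*The size of $F$.* In a transitive graph, the mean distance from a vertex is at least half the diameter, by the triangle inequality. Let $r(x)=\operatorname{dist}_B(o,x)$. Summation by parts gives
$$\begin{aligned}\sum_{\{x,y\}\in E(B)}|\varphi(y)-\varphi(x)|&\ge\sum_{\{x,y\}\in E(B)}(\varphi(y)-\varphi(x))(r(y)-r(x))\\&=-\sum_xr(x)\Delta_B\varphi(x)=\sum_xr(x)\ge\frac{n\operatorname{diam}B}{2}.\end{aligned}$$
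We have $\max F=\max\varphi$, so $\max F-F(x,\sigma)\ge\sum_e\alpha_e|\sigma_e|$. In both networks, each vertex of $G$ has stationary probability at least $1/(2|V(G)|)$. Therefore
$$\max F-\pi(F)\ge\frac12\cdot\frac{b}{1+a}\cdot\frac{n\operatorname{diam}B}{2}\cdot\frac{\operatorname{diam}H}{2}.$$
The ratio $b/(1+a)$ is at least $\varepsilon/5$ in the first case and equals $1/7$ in the second. Apply Lemma 4. ∎

### 3.3 Proof of Theorem 1

For each prime $\ell\equiv13\pmod{20}$, Lubotzky, Phillips and Sarnak [LPS] construct a connected bipartite 6-regular Cayley graph $X_\ell$ of $\mathrm{PGL}_2(\mathbb F_\ell)$. Its adjacency eigenvalues other than $\pm6$ have absolute value at most $2\sqrt5$.

Take $B=H=X_\ell$. Then $G$ is 78-regular and has $n^{3n+1}$ vertices, so $\log\log|V|\asymp\log n$. Proposition 5 gives $\tau_\infty(G)\le Cn\log n$. Since $\operatorname{diam}X_\ell\ge c\log n$, Proposition 6 gives
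$$\tau_1(G')\ge cn\log^2n,\qquad \tau_1(G,w_\varepsilon)\ge c\,\varepsilon\,n\log^2n.\qquad∎$$

### 3.4 Proof of Theorem 3(b)

Take $H=X_\ell$, and let $B$ be the cycle of length $n=\lceil\log|\Gamma|\rceil$. Then $G$ is 26-regular and $\log|V|\asymp n^2$. Proposition 6 gives $\tau_1(G,w_\varepsilon)\ge c\,\varepsilon\,n^3$. It remains to prove $\tau_1(G)\le Cn^2$ for large $n$.

For each step of the walk, reveal whether it holds, uses a switch edge, or moves the cursor. In the last two cases, also reveal the edge $e$ of $B$ involved. Given this information, the lamps evolve independently.

Let $A_H$ be the adjacency matrix of $H$. A switch at $e$ applies the kernel $A_H/6$ to the lamp at $e$. A crossing of $e$ applies $(I+A_H)/7$, which has norm at most $4/5$ on mean-zero functions. So if every edge is crossed at least $10n$ times, the conditional law of the lamps is within $n|\Gamma|^{1/2}(4/5)^{10n}=o(1)$ of uniform in total variation.

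The cursor is a simple random walk on the cycle that moves with probability $7/26$ at each step. Its law is within $1/10$ of uniform at time $Cn^2$. It therefore suffices to show that, with probability at least $9/10$, every edge is crossed $10n$ times by time $Cn^2$.

Lift the cursor to $\mathbb Z$, starting from 0. Stop it on hitting $R=Kn$, where $K$ is a large absolute integer. Let $Z_j$ count its steps from $R-j$ to $R-j-1$.

By gambler's ruin, $Z_j$ is geometric with mean $j$ for $0\le j\le R$. By the classical branching description of edge crossings [Kn], $(Z_j)_{j\le R}$ is a Markov chain in which $Z_{j+1}$ is a sum of $Z_j+1$ independent geometric variables of mean 1 and variance 2. Thus $Z_j-j$ is a martingale whose increments have variance at most $2R$.

For $K$ large, $\mathbb P(Z_{R-n}\le R/50)\le1/40$. By Kolmogorov's inequality, the martingale moves by $R/100$ during $R-n\le j\le R$ with probability at most $2\cdot10^4/K\le1/40$. Outside these two events, $Z_j\ge R/100\ge10n$ throughout this range of $j$, which covers every edge of the cycle. Finally, $R$ is hit by time $Cn^2$ with probability at least $39/40$. ∎

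## 4. Upper bounds for small perturbations

Let $w\le w'\le(1+\varepsilon)w$. Primes denote objects associated with $w'$. Comparing Rayleigh quotients gives $\lambda_2'\ge\lambda_2/2$. Introduce the intermediate generator
$$\widetilde Lf(x)=\frac1{w(x)}\sum_yw'(x,y)(f(y)-f(x)).$$
Both $L$ and $\widetilde L$ are reversible with respect to $\pi$. Put $\eta=\varepsilon^2/2$.

The key lemma compares the two heat flows directly. It is a Rényi-type relative of entropy estimates for two diffusions with different coefficients [BRS]. Its proof uses heat-flow monotonicity, in the spirit of [CD].

**Lemma 7.** *Let $f$ be a probability density with respect to $\pi$, let $t>0$, and put $u=e^{t\widetilde L}f$ and $v=e^{tL}f$. For every $\alpha\in(0,1]$,*
$$\pi\big(u^{1+\alpha}v^{-(1-\eta)\alpha}\big)\le\pi\big(f^{1+\eta\alpha}\big).$$

*Proof.* By approximation, assume $f>0$. Let $\beta=(1-\eta)\alpha$ and $\Phi(u,v)=u^{1+\alpha}v^{-\beta}$. For $r\in[1,1+\varepsilon]$, consider the vector field $Z_r=(r\Phi_u,\Phi_v)$ on $(0,\infty)^2$. We have $\Phi_{uu},\Phi_{vv}>0$ and
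$$\frac{\Phi_{uu}\Phi_{vv}}{\Phi_{uv}^2}=1+\frac{\alpha-\beta}{\beta(1+\alpha)}\ge1+\frac{\varepsilon^2}{4}\ge\frac{(1+r)^2}{4r}.$$
So the symmetric part of the Jacobian of $Z_r$ is positive semidefinite. Integrating along a segment gives $\langle Z_r(z')-Z_r(z),z'-z\rangle\ge0$ for all $z,z'\in(0,\infty)^2$.

Put $z_x=(u(x),v(x))$ and $r_{xy}=w'(x,y)/w(x,y)$. Summation by parts gives
$$\frac{d}{dt}\pi(\Phi(u,v))=-\frac1{\sum_xw(x)}\sum_{\{x,y\}}w(x,y)\big\langle Z_{r_{xy}}(z_y)-Z_{r_{xy}}(z_x),\,z_y-z_x\big\rangle\le0.$$
At time zero, $\Phi(u,v)=f^{1+\eta\alpha}$. ∎

Let $\widetilde X$ and $X'$ be the continuous-time chains generated by $\widetilde L$ and $L'$. We pass from one to the other using a maximal function, an idea taken from [HP2].

**Lemma 8.** *Start both chains at $x$, let $S>0$, and let $u$ be the density of $\widetilde X_S$ with respect to $\pi$. Suppose a set $A$ satisfies $\pi(u\mathbf 1_A)\le\delta$ and $\pi(u^2\mathbf 1_{A^c})\le K$. Then the law of $X'_{3S}$ is a sum $\mu_1+\mu_2$ of nonnegative measures, where $\mu_1$ has mass at most $\delta$ and $\|\mu_2/\pi'\|_{L^2(\pi')}^2\le8K$.*

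*Proof.* By a time change, we may take $\widetilde X_S=X'_\sigma$, where the stopping time $\sigma$ is defined by
$$\int_0^\sigma\frac{w(X'_s)}{w'(X'_s)}\,ds=S.$$
Note that $S\le\sigma\le2S$. For a function $g$, put $g^*=\sup_{S\le s\le2S}|e^{sL'}g|$. We have
$$g^*\le|e^{SL'}g|+\int_S^{2S}|L'e^{sL'}g|\,ds.$$
The spectral theorem gives $\|L'e^{sL'}\|\le1/s$ on $L^2(\pi')$. Hence $\|g^*\|_{L^2(\pi')}\le2\|g\|_{L^2(\pi')}$.

Let $\mu_1$ and $\mu_2$ be the parts of the law of $X'_{3S}$ on the events $\{X'_\sigma\in A\}$ and $\{X'_\sigma\notin A\}$. The first has mass at most $\delta$. The strong Markov property, Cauchy–Schwarz and $\pi\le2\pi'$ give
$$|\mu_2(g)|\le\pi(u\mathbf 1_{A^c}g^*)\le\sqrt{8K}\,\|g\|_{L^2(\pi')}.\qquad∎$$

**Proof of Theorem 2(a).** Let $T=2\tau_\infty(G,w)$. By (2), $e^{TL}f\le2$ for every density $f$. Lemma 7 therefore gives
$$\pi\big((e^{T\widetilde L}f)^{1+\alpha}\big)\le2^\alpha\,\pi(f^{1+\eta\alpha}),\qquad 0<\alpha\le1.$$
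Let $j=\lceil\log\log(e/\pi_*)/\log(2/\varepsilon)\rceil$, so that $\eta^j\log(1/\pi_*)\le1$. Take $f=\mathbf 1_{\{x\}}/\pi(x)$ and iterate the inequality with $\alpha=1,\eta,\dots,\eta^{j-1}$:
$$\pi\big((e^{jT\widetilde L}f)^2\big)\le2^{1+\eta+\eta^2+\cdots}\,\pi(x)^{-\eta^j}\le4e.$$
Lemma 8 with $A=\emptyset$ yields $h'_{6jT}(x,x)\le32e$ for every $x$. By (1) and (2),
$$\tau_\infty(G,w')\le12jT+C/\lambda_2'\le CjT.\qquad∎$$

**Proof of Theorem 3(a).** For reversible chains, the lazy and continuous-time total variation mixing times agree up to absolute constant factors [A, PS]. We may therefore work in continuous time.

Put $b=1+\varepsilon^2\log(1/\pi_*)$ and $f=\mathbf 1_{\{x\}}/\pi(x)$. Let $S=Cb\,\tau_1(G,w)$, $u=e^{S\widetilde L}f$ and $v=e^{SL}f$. By submultiplicativity of the distance to stationarity, $\pi(|v-1|)\le e^{-b}/200$ when $C$ is large. Lemma 7 with $\alpha=1$ gives $\pi(u^2v^{-(1-\eta)})\le e^b$.

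Take $A=\{v>2\}$. Then $\pi(u^2\mathbf 1_{A^c})\le2e^b$. By Cauchy–Schwarz,
$$\pi(u\mathbf 1_A)^2\le e^b\,\pi(v^{1-\eta}\mathbf 1_A)\le2e^b\,\pi(|v-1|)\le1/100.$$
Apply Lemma 8 with $\delta=1/10$ and $K=2e^b$. Then run $X'$ for a further time $Cb/\lambda_2'$, which is at most $Cb\,\tau_1(G,w)$ by (2). By $L^2$ contraction, $\mu_2$ evolves to within total variation distance $1/10$ of its mass times $\pi'$. The total distance from $\pi'$ is then at most $1/5$, for every starting point $x$. ∎

## 5. Proof of Theorem 2(b)

As in [K, H], we use traps at many scales. As in [DP, H], the perturbation changes the typical route of the walk. Here the traps fill a thin wedge. The original walk crosses the wedge, while the perturbed walk follows it.

Let $M$ be a large integer and let $M^{-1/8}\le\varepsilon\le1$. Put
$$\rho=\frac{\varepsilon}{2+\varepsilon},\qquad k_0=\lceil M^{3/4}\rceil,\qquad\Lambda=\log(2/\varepsilon).$$
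We construct a graph $G$ with $|V(G)|\asymp M2^M$, and weights $w'$, such that
$$\tau_\infty(G)\le CM\Lambda,\qquad\tau_1(G,w')\ge cM\log M. \tag{3}$$

This suffices. Given a large $N$, choose $M\asymp\log N$ with $|V(G)|\le N$. If $N$ is bounded or $\varepsilon<M^{-1/8}$, the factor in Theorem 2(b) is bounded, and a single edge is an example.

### 5.1 Construction

We use the standard fact that connected 3-regular graphs with a uniform spectral gap exist on every even number of vertices at least 4 (see [HLW]). We call them expanders.

Start with the cylinder $\mathcal C=\{0,\dots,M\}\times\mathbb Z_{2M}$. Join $(D,s)$ to $(D+1,s\pm1)$, and put an expander on the bottom circle $\{D=0\}$. Representing $s$ in $\{0,\dots,2M-1\}$, define the wedge
$$\mathcal W=\{(D,s):\ D\ge k_0,\ \ \rho D/2\le s\le2\rho D\}.$$

At each $y=(D,s)\in\mathcal C$, attach a path $y=y_0,y_1,\dots,y_\ell$, called the *trap* of $y$. Its length is $\ell=\lfloor\log_2(M/D)\rfloor$ if $y\in\mathcal W$, and $\ell=0$ otherwise. Put
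$$m(y)=2^\ell,\qquad D(y_i)=D,\qquad \nu(y_i)=M+2-D+i.$$
Call the resulting graph $Y$. The function $\nu$ changes by at most 1 along each edge.

To obtain $G$, replace each $y\in Y$ by the fibre $\{0,1\}^{\nu(y)}$ and put an expander on that fibre. Join two vertices in adjacent fibres when one word is a prefix of the other. Then $G$ is connected, its degrees are at most 11, and $|V(G)|\asymp M2^M$.

Let $w'=1+\varepsilon$ on the edges lying over the cylinder edges $\{(D,s),(D+1,s+1)\}$, and let $w'=1$ elsewhere.

The walk on $G$ projects to the lazy walk on $Y$ with edge weights $2^{\max(\nu(y),\nu(y'))}$ and with loops representing the edges inside fibres. The total weight at $y$ is of order $2^{\nu(y)}$, so
$$\pi(y_i)\asymp2^{i-D(y)}/M. \tag{4}$$
The perturbed walk projects in the same way, with the corresponding weights multiplied by $1+\varepsilon$. It also satisfies (4).

Let $Y_j=(D_j,s_j)$ be the *skeleton* of the projected walk. It records the base of the current trap, and is updated whenever an edge of $\mathcal C$ is crossed. Let $W_j$ be the time between the $j$th and $(j+1)$st updates. Every exit from a trap is made from its base. So, given the skeleton, the $W_j$ are independent exit times from the corresponding traps.

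The trap of $y$ has total weight of order $m(y)2^{\nu(y)}$. Its exit edges have effective resistance of order $2^{-\nu(y)}$, and its path has resistance at most $2^{-\nu(y)}$. Hence the Green function of the walk killed on exit, normalized by vertex weights, is of order $2^{-\nu(y)}$ throughout the trap. From any starting point in the trap, the exit time $W$ therefore satisfies
$$\mathbb EW\asymp m(y),\qquad\mathbb E\,e^{cW/m(y)}\le2. \tag{5}$$
The second bound follows from the first by the Markov property. Both hold before and after the perturbation.

### 5.2 The original walk

**Step 1: reduction to $Y$.** Functions constant on fibres form a $P$-invariant subspace. Its orthogonal complement consists of the functions with mean zero on each fibre. On that complement, $I-P\ge c$ because of the fibre expanders. So the kernels $p_t$ of $G$ and $Y$ differ by at most $e^{-ct}/\pi_*(G)$, which is at most $1/4$ for $t\ge CM$. It suffices to show that $\max|p_t-1|\le1/4$ on $Y$ for $t\ge CM\Lambda$.

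**Step 2: the spectral gap of $Y$.** We claim that
$$1/\lambda_2\le CM/k_0. \tag{6}$$
Divide all weights by $2^{M+2}$. Let $\mathcal E(f)$ be the weighted sum of squared increments of $f$ over the edges of $Y$, and let $\bar f$ be the average of $f$ on the bottom circle.

Along a diagonal, write $f_D=f(D,s+D)$. Cauchy–Schwarz gives
$$(f_D-f_0)^2\le C(3/2)^D\sum_{i=1}^D(2/3)^i(f_i-f_{i-1})^2.$$
Multiply by $2^{-D}$, sum over $D$ and $s$, and use the expander on the bottom circle. This yields
$$\sum_{y\in\mathcal C}2^{-D(y)}(f(y)-\bar f)^2\le C\mathcal E(f).$$
Within the trap of $y$, we have $(f(y_i)-f(y))^2\le2^{D(y)}\mathcal E_y(f)$, where $\mathcal E_y$ is the energy on that path. The trap has total weight at most $Cm(y)2^{-D(y)}$, and $m(y)\le M/k_0$. The weighted sum of $(f-\bar f)^2$ over $Y$ is therefore at most $C(M/k_0)\mathcal E(f)$. This proves (6).

**Step 3: a hitting estimate.** Let $T_k$ be the hitting time of $\{D\le k\}$, and let $t=\lceil C_1M\Lambda\rceil$ with $C_1$ a large absolute constant. We claim that, from any starting point,
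$$\mathbb P(T_k>t)\le CM^2e^{-k},\qquad k_0\le k\le M. \tag{7}$$

Until level 0 is reached, $s_j$ coincides with a simple random walk on $\mathbb Z_{2M}$. During that time we also have $D_{j+1}-D_j\le\xi_j$, where the $\xi_j$ are independent signs of mean $-1/3$. Equality holds unless $D_j=M$.

Let $I$ be the first index with $D_I\le k$. By Hoeffding's inequality and a union bound, outside an event of probability $CM^2e^{-k}$ we have, for all $0\le i<j\le\min(I,30M)$,
$$D_j-D_i\le6k-\frac{j-i}{4},\qquad\operatorname{dist}(s_i,s_j)\le\sqrt{2k(j-i)}. \tag{8}$$
Assume (8). Since $D_j\ge0$, and $D_i>k$ for $i<I$, it follows that $I\le28M$ and
$$I-i\le28D_i\qquad\text{for all }i<I. \tag{9}$$

We next bound $\Sigma=\sum_{j<I,\,Y_j\in\mathcal W}1/D_j$. If this sum is nonempty, let $i$ be its first index and put $R=D_i$. By (9), all its indices satisfy $i\le j<I\le i+28R$. There are two cases.

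- Suppose $R\ge1000k/\rho^2$. Points of $\mathcal W$ have $s\in[0,M]$, so for each index $j$ in the sum, (8) gives $|s_j-s_i|\le\sqrt{56kR}\le\rho R/4$. Therefore $2\rho D_j\ge s_j\ge\rho R/4$. Thus $D_j\ge R/8$, and $\Sigma\le224$.
- Suppose $R<1000k/\rho^2$. Then (9) gives
$$\Sigma\le\sum_{r=1}^{28R}\min\{1/k,\ 28/r\}\le28+28\log(R/k)\le C\Lambda.$$

In both cases, $\sum_{j<I}m(Y_j)\le28M+M\Sigma\le CM\Lambda$.

For $j<I$ we have $m(Y_j)\le M/k$. Since $T_k=\sum_{j<I}W_j$, Jensen's inequality and (5) show that, on (8),
$$\mathbb E\big[e^{ckT_k/M}\mid\text{skeleton}\big]\le\prod_{j<I}2^{k\,m(Y_j)/M}\le e^{Ck\Lambda}.$$
Markov's inequality gives (7) when $C_1$ is large enough.

**Step 4: uniform mixing.** Start the projected walk $X$ at any $y$. Let $K=\max\{k_0,\min_{r\le t}D(X_r)\}$, and let $\mu_k=\mathbb P_y(X_t\in\cdot\,,\ K=k)$.

If $D(y')\le k$, then reversibility and (4) give $p_r(y',\cdot)\le1/\pi(y')\le CM2^k$ for all $r$. The strong Markov property at $T_k$ therefore gives $\mu_k/\pi\le CM2^k$.

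For $k>k_0$, the mass of $\mu_k$ is at most $\mathbb P_y(T_{k-1}>t)\le CM^2e^{-k}$. Hence
$$\|p_t(y,\cdot)\|_2\le(CM2^{k_0})^{1/2}+\sum_{k>k_0}\big(CM^3(2/e)^k\big)^{1/2}\le e^{Ck_0}.$$
So $p_{2t}(y,y)\le e^{Ck_0}$ for every $y$. By (1) and (6), a further $Ck_0/\lambda_2\le CM$ steps bring the uniform distance below $1/4$. This proves the first half of (3).

### 5.3 The perturbed walk

Before level 0 is reached, the perturbation leaves the law of $(D_j)$ unchanged. Lift $s_j$ to $\mathbb Z$. Then
$$s_{j+1}-s_j=\zeta_j(D_{j+1}-D_j),$$
where the $\zeta_j$ are independent signs of mean $\rho$, independent of $(D_j)$. So $s_j-\rho D_j$ is a martingale whose increments have variance at most 1.

Start at $(M,\lfloor\rho M\rfloor)$, and let $J$ be the first index with $D_J<k_0$. The drift of $D_j$ is at most $-1/3$, so $\mathbb EJ\le3M$. Doob's inequality gives
$$\mathbb P\Big(\max_{j\le J}|s_j-\rho D_j|\ge\frac{\rho k_0}{2}\Big)\le\frac{4(1+3M)}{\rho^2k_0^2}\le CM^{-1/4}\le\frac12.$$
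On the complementary event, $Y_j\in\mathcal W$ for all $j<J$. The skeleton also visits every level from $M$ down to $k_0$. Let $A=\{D<k_0\}$, with hitting time $T_A$. By (5),
$$\mathbb ET_A\ge c\sum_{D=k_0}^M\frac MD\ge cM\log M.$$

Apply Lemma 4 on $(G,w')$ to $F(z)=\mathbb E_zT_A$. This function satisfies $PF-F\ge-1$ and vanishes on $A$. By (4), $A$ has stationary probability at least $1/2$. Hence
$$8\tau_1(G,w')\ge\tfrac12\max F\ge cM\log M.$$
This completes the proof of (3) and of Theorem 2(b). ∎
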